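\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\LL}{\mathcal{L}^\dagger}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\mv}{\mathsf{m}}

\begin{document}

\title{Antiferromagnetic order in a nonequilibrium Rydberg lattice beyond mean-field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mean-field theory predicts that driven Rydberg atoms with spontaneous emission order antiferromagnetically. We prove that the full quantum master equation has this phase at finite coordination number. On bipartite expander graphs of large fixed degree, which include finite versions of the Bethe lattice, every steady state has long-range order for an open set of parameters. At weak drive, the order parameter approaches its mean-field value as the degree grows. On the hypercubic lattice of large dimension $d$, we prove that antiferromagnetism and its bistability with the uniform phase last for a time at least $\exp(e^{\kappa d})$, uniformly in the volume. The proofs use neither added dephasing nor detailed balance.
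\end{abstract}

\maketitle

Proofs of long-range order usually start from a formula for the state, such as a Gibbs weight. A driven quantum system that loses photons rarely offers such a formula. Its phase diagram is therefore drawn with an approximation, and it is hard to know whether fluctuations erase the phases that are found.

A well-known example is the Rydberg lattice of Lee, H\"affner, and Cross \cite{lee}. By factorizing the density matrix, they found uniform, antiferromagnetic, and oscillatory phases, as well as bistability. Their simulation of a chain showed only short-range correlations, and they asked whether the quantum model orders in higher dimensions. Later evidence has been mixed. Rate equations on square and cubic lattices led to the conclusion that two-level driving cannot produce order \cite{hoening}. A variational calculation retained the antiferromagnet but left its survival under fluctuations open \cite{weimer}. Rigorous mean-field limits are known for infinite-range Lindbladians \cite{alicki,carollo} and for a closed lattice model at large dimension \cite{farhat}, but they hold on fixed time intervals and do not determine the steady state. The exact steady state is known for equal couplings between all pairs \cite{roberts,noachtar}, where there are no sublattices.

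Here we prove two results for the unapproximated model. The first is long-range order in the steady state on expander graphs, with the coordination number held fixed as the number of atoms diverges. The second is a doubly exponential lifetime for the order on the hypercubic lattice. To our knowledge, these are the first proofs of antiferromagnetism in this model. We do not settle whether the order on $\mathbb Z^d$ lasts forever.

We place $N$ atoms on a bipartite graph in which every site has $z$ neighbors. Let $P$ be the adjacency matrix divided by $z$, $\sigma_j=|g\rangle\langle e|_j$, and $n_j=\sigma_j^\dagger\sigma_j$. In units of the linewidth, an observable $A$ evolves by $\dot A=\LL A$, where
\begin{eqnarray}
\LL A&=&i[H,A]+\sum_j\Big(\sigma_j^\dagger A\sigma_j-\frac12\{n_j,A\}\Big),\label{eq:master}\\
H&=&\sum_j\Big[\frac\Omega2(\sigma_j+\sigma_j^\dagger)-\Delta n_j\Big]+c\sum_{j,k}P_{jk}n_jn_k .\nonumber
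\end{eqnarray}
The Rabi frequency is $\Omega>0$, the detuning is $\Delta$, and each bond has interaction $V=2c/z$, as in Ref.~\cite{lee}. We also use the order parameter of that work, $\langle M^2\rangle$, where $M$ is the difference between the mean Rydberg populations of the two sublattices.

Write $\sigma_j=x_j+iy_j$ and $\bm s_j=(x_j,y_j,n_j)$. Then $\LL\bm s_j=b(\bm s_j,(Pn)_j)$ exactly, where
\begin{equation}
b(u,n')=\begin{pmatrix}-\delta y-x/2\\ \delta x-y/2+\Omega(n-\frac12)\\ -\Omega y-n\end{pmatrix}\label{eq:b}
\end{equation}
for $u=(x,y,n)$ and $\delta=\Delta-2cn'$. Mean-field theory replaces operators by numbers:
\begin{equation}
\dot u_1=b(u_1,n_2),\qquad \dot u_2=b(u_2,n_1).\label{eq:mf}
\end{equation}
For $\Delta=0$, antiferromagnetic fixed points appear above $c_*=(1+2\Omega^2)^{3/2}/2\Omega^2$. Their imbalance $m=|n_1-n_2|$ obeys
\begin{equation}
m^2=\frac{\Omega^4}{(1+2\Omega^2)^2}\Big(1-\frac{c_*^2}{c^2}\Big).\label{eq:m}
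\end{equation}

We start with the steady state. Remove from the spectrum of $P$ one eigenvalue $1$ and one eigenvalue $-1$, and let $\epsilon$ be the largest modulus that remains. A graph with small $\epsilon$ is a good expander. Below, ``on good expanders'' means for every steady state on every graph with $\epsilon\le\epsilon_0$ and $N\ge N_0$. The thresholds $\epsilon_0>0$ and $N_0$ depend only on $\Omega,\Delta,c$ and on the stated tolerance.

\emph{Theorem 1.} (a) Fix $0<G\le1.8$ with $G\ne1$, and let $\Omega$, $|\Delta|$, and $|2c\Omega^2-G|$ be sufficiently small. Let $m$ be the imbalance of the stable fixed points of Eq.~\eqref{eq:mf}, which is zero for $G<1$ and positive for $G>1$. For every $\eta_0>0$, on good expanders,
\begin{equation}
|\langle M^2\rangle-m^2|\le\eta_0 .
\end{equation}
(b) Let $0.55\le\Omega\le2$ and $\Delta=0$. For every $c>c_*$ sufficiently close to $c_*$, there is $m_0>0$ such that $\langle M^2\rangle\ge m_0^2$ on good expanders.

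(c) If $|c|$ is below an absolute constant, the steady state is unique and $\langle M^2\rangle-\langle M\rangle^2=O(1/N)$ on every graph.

The essential point is that $\epsilon_0$ does not depend on $N$. The bipartite double cover of a large random $z$-regular graph has $\epsilon\le2/\sqrt z$ with high probability \cite{friedman}. It looks locally like the Bethe lattice, and it has a symmetry that exchanges its sublattices. On these graphs, at any fixed $z\ge4/\epsilon_0^2$, the order parameter vanishes as $N\to\infty$ at weak interaction and stays positive at stronger interaction. This is a phase transition of the quantum model at finite coordination number.

The theorem also covers the $d$-dimensional hypercubic lattice with helical boundary conditions. Its sites are the integers modulo an even $N$, with bonds from $j$ to $j\pm a_1,\dots,j\pm a_d$. For random odd $a_i$, Hoeffding's inequality shows that $\epsilon>\epsilon_0$ has probability at most $2Ne^{-d\epsilon_0^2/2}$. Almost all such clusters with $N_0\le N\le e^{d\epsilon_0^2/4}$ are thus good expanders when $d$ is large.

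The difficulty in Theorem 1 is that the uniform fixed point still exists in the ordered phase. It is a saddle, but the corrections to Eq.~\eqref{eq:mf} are of order $\epsilon$ and do not vanish with $N$, so they might hold the system there. We exclude this with two estimates. First, the steady state has exponentially small weight wherever the flow is falling toward an attractor. Second, the noise from spontaneous emission forbids so steep a drop in weight next to a saddle. This is a quantum version of the Freidlin--Wentzell selection of stable states \cite{fw}. Quantum bottleneck theorems \cite{rakovszky,gamarnik} take a region of small stationary weight as their input. Here that small weight has to be derived from the generator.

We now turn to the ordinary hypercubic lattice. At a fixed point $\bar u$ of Eq.~\eqref{eq:mf}, the population of sublattice $i$ responds to that of its neighbors with the transfer function
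\begin{equation}
\chi_i(\lambda)=\frac{4c\,\delta_i\bar n_i}{(\lambda+\frac12)^2+\delta_i^2+\Omega^2(\lambda+\frac12)/(\lambda+1)},\label{eq:chi}
\end{equation}
where $\delta_i=\Delta-2c\bar n_{3-i}$. We write $\bar u_j$ for the value of $\bar u$ on the sublattice of site $j$.

\emph{Theorem 2.} Suppose that
\begin{equation}
|\chi_1(i\omega)\chi_2(i\omega)|<1\quad\mbox{for all real }\omega.\label{eq:gain}
\end{equation}
For every $\eta_0>0$, there are $\kappa>0$ and $d_0$ with the following property. Let $d\ge d_0$, and start from the product state $\bar u$ on $\mathbb Z^d$ or on a periodic lattice of any even side $L\ge4$. Then, at every site,
\begin{equation}
|\langle\bm s_j(t)\rangle-\bar u_j|\le\eta_0\quad\mbox{for }0\le t\le\exp(e^{\kappa d}).
\end{equation}

Condition \eqref{eq:gain} holds for the antiferromagnet at $\Delta=0$, any fixed $2c\Omega^2>1$, and small $\Omega$. It also holds for a uniform and an antiferromagnetic fixed point simultaneously near $\Delta=2$, $2c\Omega^2=17/8$. Mean-field bistability therefore describes the quantum dynamics over the same times. The long lifetime has a geometric origin: in high dimension, a set of fewer than $e^{\kappa d}$ sites has nearly all of its neighbors outside itself. A defect must be exponentially large to sustain itself, and its probability is exponentially small in its size.

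In summary, quantum fluctuations do not destroy the Rydberg antiferromagnet on good expanders, and on high-dimensional lattices they cannot do so before a doubly exponential time. We have not estimated $\epsilon_0$ or $d_0$, so the results are compatible with the absence of order on square and cubic lattices \cite{hoening}. Besides infinite times on $\mathbb Z^d$, it remains to determine whether the transition is continuous at fixed $z$ and whether the oscillatory phase keeps its coherence.

\begin{widetext}
\appendix

\begin{center}
{\bf SUPPLEMENTAL MATERIAL}
\end{center}

Appendix A relates steady states on expanders to the mean-field flow. Appendix B analyzes that flow and completes the proof of Theorem 1. Appendix C proves Theorem 2. The constant $C$ may change from line to line, but it never depends on the graph. We will often use one property of Eq.~\eqref{eq:b}: its linear part is an antisymmetric matrix plus $\mathrm{diag}(-\frac12,-\frac12,-1)$. Two atoms that feel the same $n'(t)$ therefore approach each other at least as fast as $e^{-t/2}$, and all solutions stay bounded.

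\section{Expander graphs}

Write Eq.~\eqref{eq:mf} as $\dot u=B(u)$ on $\mathbb R^6$, and let $\mathcal S$ be the product of the two Bloch balls. An \emph{attractor} is a compact, invariant, asymptotically stable set. We say that a fixed point \emph{drains} if it is hyperbolic with exactly one unstable direction, and one branch of its unstable manifold lies in the basin of an attractor that does not contain the point.

Until Sec.~\ref{sec:weak}, we fix any sequence of graphs with $N\to\infty$ and $\epsilon\to0$, at arbitrary relative rates, and a steady state $\rho$ on each. The symbol $o(1)$ denotes an operator whose norm vanishes along the sequence. It suffices to prove the bounds of Theorem 1(a,b) asymptotically along a subsequence of every such sequence, since a failure of the thresholds $\epsilon_0,N_0$ would produce a sequence that violates them.

\subsection{Macroscopic observables}

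Let $\hat u_i$ be the average of $\bm s_j$ over sublattice $i$. For a real polynomial $f$, let $\hat f=f(\hat u)$, symmetrically ordered. The components of $\hat u$ have commutators of norm $O(1/N)$. In the $C^*$-algebra of bounded operator sequences modulo $o(1)$, they therefore commute, and their joint spectrum lies in $\mathcal S$. This has two consequences. First, an inequality on $\mathcal S$ between continuous functions of polynomials holds for the corresponding operators up to $o(1)$. Second, any sequence of states has a subsequence with a \emph{limit measure} on $\mathcal S$, which gives the limits of their expectations. Let $\mu$ be a limit measure of $\rho$.

For $j$ in sublattice 1, $(Pn)_j=\hat n_2+(Rn)_j$, where $R$ is $P$ with its two trivial eigenvalues set to zero. The Cauchy--Schwarz inequality gives $\|\sum_{jk}A_jR_{jk}n_k\|\le\epsilon N$ whenever $\|A_j\|\le1$. Hence $\LL\hat u=\hat B+o(1)$. We also have the product rule
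\begin{equation}
\LL(AA')=(\LL A)A'+A\LL A'+\sum_j[\sigma_j^\dagger,A][A',\sigma_j].\label{eq:leib}
\end{equation}
The last term is $O(1/N)$ for polynomials in $\hat u$, so
\begin{equation}
\LL\hat f=\widehat{B\cdot\nabla f}+o(1).\label{eq:drift}
\end{equation}
Thus $\int B\cdot\nabla f\,d\mu=0$ for all $f$, and $\mu$ is invariant under the flow.

Next we need the action of $\LL$ on exponentials. The operator $X=N\hat f$ is a sum of terms on at most $\deg f$ sites, and those touching a given site have total norm at most $C$. If $O$ acts on a bounded number of sites, its $k$-fold commutator with $X$ therefore has norm at most $C^kk!\|O\|$. So $O(a)=e^{-aX/2}Oe^{aX/2}$ has norm at most $2\|O\|$ in a complex disk $|a|\le a_0$ that depends only on $f$ and that number of sites. Define
\begin{equation}
K_a=e^{-aX/2}(\LL e^{aX})e^{-aX/2}=i[H(a)-H(-a)]+\sum_j\Big[\sigma_j^\dagger(a)\sigma_j(-a)-\frac{n_j(a)+n_j(-a)}2\Big].
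\end{equation}
This is analytic and bounded by $CN$ in such a disk. By Eq.~\eqref{eq:leib}, its first two Taylor coefficients are $\LL X$ and $\frac12\sum_j[X,\sigma_j]^\dagger[X,\sigma_j]$. Cauchy's estimate for the remainder gives
\begin{equation}
K_a/N=a\,\widehat{B\cdot\nabla f}+a^2\hat D_f+O(a^3)+o(1),\label{eq:K}
\end{equation}
with
\begin{equation}
D_f(u)=\sum_{i=1,2}\Tr[\varrho(u_i)\,J_i^\dagger J_i],\qquad J_i=[\nabla_if(u)\cdot\bm s,\sigma].
\end{equation}
Here $\varrho(u_i)$ is the one-atom density matrix. Its determinant is $n-n^2-r^2$, where $r^2=x^2+y^2$, and Eq.~\eqref{eq:b} gives
\begin{equation}
\frac d{dt}(n-n^2-r^2)=r^2-n+2n^2.\label{eq:det}
\end{equation}
At a fixed point, $n=\Omega^2/(1+2\Omega^2+4\delta^2)>0$ and the determinant equals $n^2$. A Hermitian matrix that commutes with $\sigma$ is a scalar. Therefore $D_f>0$ at any fixed point where $\nabla f\ne0$.

\subsection{Weight in the basin of an attractor}

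Let $u\in\mathcal S$ lie in the basin of an attractor $\mathcal A$ but not in $\mathcal A$. The basin carries a smooth Lyapunov function with compact sublevel sets, which vanishes exactly on $\mathcal A$ and has negative time derivative elsewhere \cite{wilson}. Subtract its value at $u$, flatten it to a positive constant at large values and outside the basin, and approximate the result in $C^1$ on $\mathcal S$. We obtain a polynomial $f$ and constants $\eta,\kappa>0$ with
\begin{equation}
f(u)=0,\qquad B\cdot\nabla f\le-2\kappa\quad\mbox{on }\mathcal S\cap\{|f|\le4\eta\}.\label{eq:band}
\end{equation}
Let $\varphi:\mathbb R\to[0,1]$ be continuous, equal to 0 on $[-3\eta,3\eta]$ and to 1 outside $[-4\eta,4\eta]$. Fix a small $a>0$. Far enough along the sequence, Eq.~\eqref{eq:K} gives $K_a/N\le-a\kappa+C\varphi(\hat f)$.

Put $F=e^{aN\hat f}$ and $W=F(1+F)^{-2}$. A unital positive map $\mathcal E$ obeys $\mathcal E(A^{-1})\ge\mathcal E(A)^{-1}$ for $A>0$ \cite{choi}. Apply this to $\mathcal E=e^{t\LL}$ and $A=1+F$, and differentiate at $t=0$:
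\begin{equation}
\LL\frac F{1+F}\le\frac1{1+F}(\LL F)\frac1{1+F}=W^{1/2}K_aW^{1/2}\le-a\kappa NW+CNe^{-3a\eta N}.
\end{equation}
The last step uses the upper bound in $\frac14e^{-aN|\hat f|}\le W\le e^{-aN|\hat f|}$. The left side has zero mean in $\rho$, so $\Tr\,\rho W\le Ce^{-3a\eta N}$. Writing $\Pi$ for spectral projectors, the lower bound on $W$ gives
\begin{equation}
\Tr\,\rho\,\Pi_{|\hat f|\le2\eta}\le Ce^{-a\eta N}.\label{eq:neck}
\end{equation}

This bound survives a weak tilt by another polynomial $g$, even though $\hat g$ and $\hat f$ need not commute. We use the conjugation argument of Ref.~\cite{akl}. Take $a$ small enough that the bound on $O(\pm a)$ applies to each term of $\hat g$. Then $\|F^{\mp1/2}e^{\tau N\hat g/2}F^{\pm1/2}\|\le e^{C\tau N}$ for $\tau>0$, which implies
\[
\|\Pi_{|\hat f|\le\eta}\,e^{\tau N\hat g/2}\,\Pi_{|\hat f|>2\eta}\|\le2e^{C\tau N-a\eta N/2}.
\]
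Split $\rho^{1/2}$ with the projector in Eq.~\eqref{eq:neck} and its complement. The triangle inequality in Hilbert--Schmidt norm gives
\begin{equation}
\Tr\big[e^{\tau N\hat g/2}\rho\,e^{\tau N\hat g/2}\,\Pi_{|\hat f|\le\eta}\big]\le Ce^{C\tau N-a\eta N}.\label{eq:tilt}
\end{equation}

\subsection{Exclusion of saddles}\label{sec:saddle}

We now prove that \emph{a draining fixed point $u_0$ is not in the support of $\mu$}.

Write $u-u_0=(\ell,w)$. The coordinate $\ell$ lies along the unstable eigenvector, with eigenvalue $\lambda>0$, and is positive on the branch that leads to $\mathcal A$. The vector $w$ lies in the stable subspace, where we choose an inner product such that the linearized flow has $d|w|^2/dt\le-\alpha|w|^2$ with $\alpha>0$. As in Hopf's boundary-point lemma, we use a ball tangent to the stable manifold. Let
\begin{equation}
g=\ell-\Lambda(\ell^2+|w|^2),\qquad E=\mathcal S\cap\{g\ge0\}.
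\end{equation}
The local stable manifold is a graph $\ell=O(|w|^2)$. For large $\Lambda$, the set $E\setminus\{u_0\}$ is thus close to $u_0$ and strictly on the positive side of this manifold. By the Hartman--Grobman theorem, its orbits follow the positive unstable branch into the open basin of $\mathcal A$. Also, $E$ is disjoint from $\mathcal A$. Next,
\[
B\cdot\nabla g\ge\lambda\ell+(\alpha\Lambda-C)|w|^2-(2\lambda\Lambda+C)\ell^2-C\Lambda|u-u_0|^3 .
\]
Fix $\Lambda$ large. There is then an open neighborhood $\mathcal U$ of $u_0$ such that
\begin{equation}
B\cdot\nabla g\ge0\quad\mbox{and}\quad D_g\ge D_0>0\quad\mbox{on }E\cap\mathcal U.\label{eq:hopf}
\end{equation}
Cover the compact set $E\setminus\mathcal U$ by finitely many sets $\{|f|<\eta\}$ of the type in Eq.~\eqref{eq:band}.

Suppose $u_0$ is in the support of $\mu$. Since $g(u_0)=0$, the probability of $\hat g>-\eta'$ stays bounded away from zero for every $\eta'>0$. Hence $Z_\tau=\Tr\,\rho\,e^{\tau N\hat g}\ge e^{-o(N)}$ for each $\tau>0$. Let $\mu_\tau$ be a limit measure of the tilted states $\rho_\tau=e^{\tau N\hat g/2}\rho\,e^{\tau N\hat g/2}/Z_\tau$. In $\rho_\tau$, the probability of $\hat g<-\eta'$ is at most $e^{-\tau\eta'N}/Z_\tau\to0$, so $\mu_\tau(E)=1$. For all small $\tau$, Eq.~\eqref{eq:tilt} shows that $\mu_\tau$ vanishes on each set of the cover. So $\mu_\tau(E\cap\mathcal U)=1$.

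Stationarity of $\rho$ means $\Tr\,\rho_\tau K_\tau=0$, where $K_\tau$ is now built from $g$. Equations \eqref{eq:K} and \eqref{eq:hopf} give
\[
0=\tau\int B\cdot\nabla g\,d\mu_\tau+\tau^2\int D_g\,d\mu_\tau+O(\tau^3)\ge D_0\tau^2-C\tau^3 .
\]
This is false for small $\tau$, which proves the claim.

\subsection{Weak interaction}\label{sec:weak}

Part (c) is a standard contraction argument. Decompose an operator as $A=A_0+\bm s_j\cdot\partial_jA$, with coefficients acting on the sites other than $j$. Let $A_t=e^{t\LL}A$ and $\ell(t)=\max_j\|\partial_jA_t\|$. The one-atom terms of $\LL$ at $j$ damp $\partial_jA$ at rate $1/2$. The terms not involving $j$ commute with them and generate a contraction. The bonds at $j$ contribute at most $C|c|\ell$, because $[n_jn_k,A]=n_j[n_k,A]+[n_j,A]n_k$. Duhamel's formula gives
\[
\ell(t)\le Ce^{-t/2}\ell(0)+C|c|\int_0^te^{-(t-t')/2}\ell(t')\,dt',
\]
with absolute constants. For small $|c|$, it follows that $\ell(t)\le Ce^{-t/4}\ell(0)$. Every $A_t$ then converges to a scalar, so the steady state is unique. For $A=M$ we have $\ell(0)\le C/N$, and Eq.~\eqref{eq:leib} gives
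\[
\langle M^2\rangle-\langle M\rangle^2=\int_0^\infty\sum_j\big\langle[A_t,\sigma_j]^\dagger[A_t,\sigma_j]\big\rangle\,dt\le C/N .
\]

\section{Mean-field flow}

\subsection{Fixed points at resonance}

For $\Delta=0$, the fixed points solve $n_i(1+2\Omega^2+16c^2n_{3-i}^2)=\Omega^2$. There is exactly one uniform solution. Subtracting the two equations shows that a nonuniform solution has
\[
n_1n_2=\frac{1+2\Omega^2}{16c^2},\qquad n_1+n_2=\frac{\Omega^2}{1+2\Omega^2},
\]
which gives Eq.~\eqref{eq:m}. At any fixed point, linearization gives Eq.~\eqref{eq:chi}, and the characteristic equation is $\chi_1\chi_2=1$ with denominators cleared.

\subsection{Weak drive}

Set $G=2c\Omega^2$, $\nu=n/\Omega^2$, $p=-(y+ix)/\Omega$, and $h_i=G\nu_{3-i}-\Delta$. Then
\begin{equation}
\dot p_i=(ih_i-\tfrac12)p_i+\tfrac12-\Omega^2\nu_i,\qquad\dot\nu_i=\mathrm{Re}\,p_i-\nu_i.\label{eq:scaled}
\end{equation}
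An orbit that stays in $\mathcal S$ for all positive and negative times has $|p_i|\le1$ and $0\le\nu_i\le1$, because $|\frac12-n_i|\le\frac12$. We first study the compact set of complete orbits with these bounds in the limit $\Omega=\Delta=0$, with $0<G\le1.8$.

The difference $\nu-|p|^2$ decays as $e^{-t}$, so $\nu=|p|^2$ on these orbits. Also,
\[
p(t)=\int_0^\infty e^{-\tau+i\theta(\tau)}d\tau,\qquad\theta(\tau)=\int_{t-2\tau}^th\,dt' .
\]
The function $h\ge0$ is analytic and not identically zero. So $\theta$ is strictly increasing, with $\theta'\le k\equiv3.6$, and $|p|<1$. Integration by parts gives
\[
\mathrm{Im}\,p=\int_0^\infty R(\theta)\,e^{-\theta/k}\cos\theta\,d\theta,\qquad R(\theta)=e^{\theta/k-\tau(\theta)},
\]
where $R$ is nonincreasing and is set to zero beyond the range of $\theta$. The integral $\int_0^\Theta e^{-\theta/k}\cos\theta\,d\theta$ is positive for every $\Theta>0$. Indeed, its lowest local minimum, at $\Theta=3\pi/2$, is $(k^{-1}-e^{-3\pi/2k})/(1+k^{-2})$, and $k\ln k<3\pi/2$. Since $R$ is a positive mixture of indicators of intervals $[0,\Theta]$, we get $\mathrm{Im}\,p>0$.

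We may therefore write $p=\sqrt\nu\,e^{i\psi}$ with $0<\nu<1$ and $0<\psi<\pi$. The equations become $\dot\nu=\sqrt\nu\cos\psi-\nu$ and $\dot\psi=h-\sin\psi/(2\sqrt\nu)$. Define
\begin{equation}
\mathcal V=G\nu_1\nu_2+\sum_{i=1,2}\Big[\nu_i\psi_i-\sqrt{\nu_i}\sin\psi_i-\int_0^{\nu_i}\arccos\sqrt v\,dv\Big].
\end{equation}
Its derivatives are $\partial\mathcal V/\partial\psi_i=-\dot\nu_i$ and $\partial\mathcal V/\partial\nu_i=\dot\psi_i+\psi_i-\arccos\sqrt{\nu_i}$. Hence
\begin{equation}
\dot{\mathcal V}=\sum_i\sqrt{\nu_i}\,(\cos\psi_i-\sqrt{\nu_i})(\psi_i-\arccos\sqrt{\nu_i})\le0,
\end{equation}
and $\mathcal V$ is constant on an orbit only at a fixed point.

Apart from two eigenvalues $-1$, the characteristic equation is $(Y+h_1^2)(Y+h_2^2)=4h_1^2h_2^2$, where $Y=(\lambda+\frac12)^2$. At the uniform point, $\lambda=-\frac12\pm h$ or $-\frac12\pm i\sqrt3h$, where $h(1+4h^2)=G$. It is a sink for $G<1$ and a saddle with one unstable direction for $G>1$. The antiferromagnetic points exist for $G>1$ and have $h_1h_2=\frac14$, $h_1+h_2=G$. Then $Y^2+(G^2-\frac12)Y-\frac3{16}=0$, whose roots are real and below $\frac14$, so these points are sinks. As $\mathcal V$ decreases, the unstable manifold of the saddle ends at them.

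Now restore small $\Omega$ and $\Delta$, and perturb $G\neq1$ slightly. The hyperbolic fixed points and the connections from saddle to sink persist, so the saddle drains. We claim that every invariant measure in $\mathcal S$ is carried by these fixed points. The support of an ergodic measure is internally chain transitive, and this property passes to Hausdorff limits as the perturbation is removed. For a flow with a strict Lyapunov function and finitely many fixed points, such a set is a single fixed point \cite{benaim}. So for a small perturbation, each ergodic support lies in a small neighborhood of a hyperbolic fixed point, which is the only invariant set there. This proves the claim.

By Sec.~\ref{sec:saddle}, $\mu$ is carried by the sinks alone. Therefore $\langle M^2\rangle\to m^2$, which proves Theorem 1(a).

We also check condition \eqref{eq:gain}. For $\Omega=0$ and any $\Delta$, we have $\chi_i=-2G\nu_ih_i/(Y+h_i^2)$ and
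\[
|(i\omega+\tfrac12)^2+h^2|^2=h^2+(\omega^2+\tfrac14-h^2)^2 .
\]
So $|\chi_i(i\omega)|\le2G\nu_i$, with equality only if $\omega^2=h_i^2-\frac14$. For the antiferromagnet at $\Delta=0$ and any $G>1$, we have $4G^2\nu_1\nu_2=1$ and $h_1^2\ne h_2^2$, so Eq.~\eqref{eq:gain} holds. For $\Delta=2$ and $G=17/8$, the fixed point $(\nu_1,\nu_2)=(1,16/17)$ has $\chi_1=0$. There is also a uniform fixed point with $G\nu<\frac12$, because $v[1+4(2-v)^2]=17/8$ has a root in $(0,\frac12)$. Both satisfy Eq.~\eqref{eq:gain}. All these points are nondegenerate, and the $\chi_i(i\omega)$ depend continuously on the parameters, uniformly in $\omega$. The conclusions thus persist at small $\Omega$.

\subsection{Moderate drive}

Let $\Delta=0$ and $0.55\le\Omega\le2$. Then $c_*^2<12$, since $c_*^2$ is convex in $\Omega^2$ and the inequality holds at both ends. Take $c$ slightly above $c_*$.

First we show that the uniform point $u_0$ drains. Its antisymmetric modes obey $\lambda^3+2\lambda^2+(a_0+1+\Omega^2/2)\lambda+a_0=0$ with $a_0=(1+2\Omega^2)/4-\delta^2$, and its symmetric modes are stable \cite{lee}. At $c_*$, one simple eigenvalue crosses zero while the other five have negative real part. The three fixed points thus lie on a one-dimensional center manifold, with $u_0$ in the middle. At the outer two, $\chi_1(0)\chi_2(0)=4n_1n_2/(n_1+n_2)^2<1$. Their Jacobian determinant is therefore positive, and their sixth eigenvalue is negative. They are sinks, and $u_0$ drains into them.

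Next we show that $u_0$ attracts the whole subspace $u_1=u_2$. We use the criterion of Li and Muldowney \cite{li} for a flow on $\mathbb R^3$ with a compact absorbing set and a unique fixed point. The point is globally attracting if the sum of the two largest eigenvalues of the symmetrized Jacobian has a negative long-time average, uniformly over the absorbing set. Here that sum is $-\frac54+(\frac1{16}+c^2r^2)^{1/2}$. By Eq.~\eqref{eq:det}, the average of $r^2$ over a time $t$ is at most $\frac18+O(1/t)$. By concavity of the square root, the criterion holds for $c^2<12$.

Suppose now that $\langle M^2\rangle\to0$ along some sequence. Then $n_1=n_2$ on the invariant support of $\mu$. Both sublattices feel the same field at all times, so $u_1=u_2$ there. It follows that $\mu$ is concentrated at $u_0$, contradicting Sec.~\ref{sec:saddle}. This proves Theorem 1(b).

\section{Hypercubic lattice}

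We work on a periodic lattice with $N=L^d$ sites and remove the restriction on volume at the end. The constants $\eta,T,\beta,\theta,\zeta,a$ below are chosen in this order, and $d$ is then taken large. Each $C$ may depend on the constants already fixed.

\subsection{Lattice flow}

Consider the classical equations $\dot\xi_j=b_j(\xi)\equiv b(\xi_j,(Pn)_j)$, where $n_j$ now denotes the third component of $\xi_j\in\mathbb R^3$. Initial data lie in a fixed bounded set at each site. Let $h_j=(P(n-\bar n))_j$ be the deviation of the local field. The contraction property of $b$ gives
\begin{eqnarray}
|\xi_j(t)-\bar u_j|&\le&Ce^{-t/2}+C\int_0^te^{-(t-t')/2}|h_j(t')|\,dt',\label{eq:forget}\\
|\xi_j(t)-\xi'_j(t)|&\le&\sum_k(e^{CtP})_{jk}\,|\xi_k(0)-\xi'_k(0)|\label{eq:lip}
\end{eqnarray}
for any solutions $\xi,\xi'$. There are also $r_0,\alpha>0$, independent of the lattice, such that
\begin{equation}
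\|\xi(0)-\bar u\|_\infty\le r_0\quad\Longrightarrow\quad\|\xi(t)-\bar u\|_\infty\le Ce^{-\alpha t}.\label{eq:sup}
\end{equation}
To see this, linearize. The population deviation at $j$ equals a source of order $e^{-t/2}\|\xi(0)-\bar u\|_\infty$ plus $\check\chi_j*h_j$, where $\check\chi_j=O(e^{-t/2})$ has Laplace transform $\chi_j$. One iteration gives a Volterra equation with kernel $(\check\chi_1*\check\chi_2)P^2$. By Eq.~\eqref{eq:gain} and the maximum principle, $\sup_{\mathrm{Re}\,\lambda\ge-2\alpha}|\chi_1\chi_2|<1$ for some $0<\alpha<\frac14$. This supremum is the spectral radius of $\check\chi_1*\check\chi_2$ in the convolution algebra $L^1(\mathbb R_+,e^{2\alpha t}dt)$. Since $P$ is stochastic, the Neumann series converges in the supremum norm, and the linear flow decays as $e^{-2\alpha t}$. The nonlinearity is bounded by $C\|\xi-\bar u\|_\infty^2$, so Eq.~\eqref{eq:sup} follows from Duhamel's formula.

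\subsection{Exact description by measurement outcomes}

Imagine measuring each atom with the tetrahedral POVM \cite{sic}. Its four elements form a basis of the Hermitian $2\times2$ matrices, so we can label them by vectors $\xi_j\in\mathbb R^3$ such that $\sum\xi_jE_{\xi_j}=\bm s_j$. The map $F\mapsto\sum_\xi F(\xi)\bigotimes_jE_{\xi_j}$ is a bijection from real functions to observables. It turns $\LL$ into an operator $\GG$ with $d\,\mathbb EF/dt=\mathbb E\,\GG F$, where $\mathbb E$ is the average over outcomes in the state at time $t$.

Every term of $\LL$ acts on one site or one bond and annihilates the identity. Hence
\begin{equation}
\GG F(\xi)=\sum_\mv\omega_\mv(\xi)\,[F(\xi+\mv)-F(\xi)],\qquad\sum_{\mv\ni j}|\omega_\mv|\le C,\qquad\sum_\mv\omega_\mv\mv_j=b_j(\xi).\label{eq:G}
\end{equation}
Each move $\mv$ changes one site or the two ends of a bond. The bound holds because $V=c/d$, and the last identity is $\LL\bm s_j=b(\bm s_j,(Pn)_j)$. The rates $\omega_\mv$ can be negative, so this is not a Markov process. However, $\mathbb E$ is a true expectation, and pointwise bounds on $\GG F$ are all we need.

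\subsection{Defects}

Use an outcome $\xi$ as the initial condition of the lattice flow. By Eq.~\eqref{eq:forget}, there is $T_0\ge1$ such that, for small $\eta\le1$, the bound $\int_0^{T_0}h_j^2\,dt\le\eta^2$ implies $|\xi_j(T_0)-\bar u_j|\le r_0$. For $T>T_0$, define
\begin{equation}
v_j(\xi)=\int_0^Te^{t/T}h_j(t)^2dt,\qquad\DD(\xi)=\{j:v_j>\eta^2\}.
\end{equation}
We call the sites of $\DD$ defects. Compare the solution with the one obtained by resetting the defects to $\bar u$ at time $T_0$. Equations \eqref{eq:lip} and \eqref{eq:sup} give $|h_j(T)|\le Ce^{-\alpha(T-T_0)}+C(Q1_\DD)_j$, where $Q=Pe^{C_1P}$ and $C_1$ is a large multiple of $T$. We can therefore fix $T$ so large that
\begin{equation}
b\cdot\nabla v_j=e\,h_j(T)^2-h_j(0)^2-\frac{v_j}T\le\frac{\eta^2/8-v_j}T+C(Q1_\DD)_j.\label{eq:v}
\end{equation}

Let $1_\mv$ indicate the sites of a move, and let $q_{j\mv}=(Q1_\mv)_j$. The entries of $Q$ are at most $C/d$, and its row and column sums are bounded. So
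\begin{equation}
q_{j\mv}\le C/d,\qquad\sum_jq_{j\mv}\le C,\qquad\sum_\mv|\omega_\mv|\,q_{j\mv}\le C.\label{eq:q}
\end{equation}
Let $\partial_\mv$ be the derivative along the move. Equation \eqref{eq:lip} gives $|\partial_\mv\xi_j(t)|\le C(e^{CtP}1_\mv)_j$ and $|\partial_\mv h_j|\le Cq_{j\mv}$. The second variation obeys the same linear equation as the first, with zero initial data and a source bounded by $C|\partial_\mv h_j||\partial_\mv\xi_j|\le(C/d)(e^{CtP}1_\mv)_j$. So $|\partial_\mv^2h_j|\le Cq_{j\mv}/d$. On the convex hull of the outcomes, we obtain
\begin{equation}
|\partial_\mv v_j|\le Cq_{j\mv},\qquad|\partial_\mv^2v_j|\le Cq_{j\mv}/d.\label{eq:dv}
\end{equation}

Defects are rare in the initial state, where the $\xi_j$ are independent with means $\bar u_j$. If each atom is evolved in the constant field of the fixed point, the atoms stay independent with the same means, and the resulting $h_j$ has mean square at most $C/d$. Comparing with the lattice flow by Gronwall's inequality gives $\mathbb Ev_j\le C/d$. By Eq.~\eqref{eq:dv}, the squared one-site oscillations of $v_j$ sum to at most $C/d$. The bounded-differences inequality \cite{blm} then gives
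\begin{equation}
\mathbb P(v_j>\eta^2/4)\le e^{-d/C}\quad\mbox{at }t=0.\label{eq:init}
\end{equation}

We count defects with the smooth function $\phi(v)=(\beta d)^{-1}\ln[1+e^{\beta d(v-\eta^2/2)}]$, where $\beta\le1\le\beta d$. On the bounded range of $v_j$,
\begin{equation}
0<\phi'\le1,\qquad0<\phi''\le\beta d\,\phi',\qquad\phi'/\beta d\le\phi\le C\phi'.\label{eq:phi}
\end{equation}
At a defect, $\phi'\ge\frac12$ and $\phi\ge\eta^2/2$. A move changes $\phi'(v_j)$ by at most a bounded factor. Taylor's formula and Eqs.~\eqref{eq:G}, \eqref{eq:q}, and \eqref{eq:dv} thus give
\[
\GG\phi(v_j)\le\phi'(v_j)\,[b\cdot\nabla v_j+C(\beta+1/d)].
\]
Let $\kappa_1=\eta^2/32T$ and fix $\beta$ small. For $v_j\ge\eta^2/4$ we use Eq.~\eqref{eq:v}, and otherwise we use $\phi'\le e^{-\beta\eta^2d/4}$. With $\theta=\beta\eta^2/20$, the result is
\begin{equation}
\GG\phi(v_j)\le\phi'(v_j)\,[-2\kappa_1+C(Q1_\DD)_j]+Ce^{-5\theta d}.\label{eq:Gphi}
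\end{equation}
We take $\beta$ small enough that Eq.~\eqref{eq:init} also gives $\mathbb E\phi(v_j)\le Ce^{-5\theta d}$ at $t=0$.

\subsection{Decay of sparse defects}

For each site $l$, let $w_j=\theta^{|j-l|}$, where $|j-l|$ is the graph distance, and define
\[
\Phi_l=\sum_jw_j\phi(v_j),\qquad\Psi_l=\sum_jw_j\phi'(v_j).
\]
The total weight is $\sum_jw_j\le[(1+\theta)/(1-\theta)]^d\le e^{4\theta d}$. Let $k=\lfloor\zeta d\rfloor$ and $K=e^k$. We call an outcome \emph{sparse} if $\Phi_l\le K$ for every $l$.

In a sparse outcome, any ball of radius $2k$ contains at most $2K\theta^{-2k}/\eta^2$ defects. Since $L$ is even, a closed walk uses each axis an even number of times. Hence $(P^{2k})_{jl}\le(P^{2k})_{ll}\le(2k-1)!!/d^k\le(2\zeta)^k$. Let $\Pi_\DD$ restrict a vector to $\DD$. The norm of the symmetric matrix $(\Pi_\DD P^2\Pi_\DD)^k$ is at most its largest row sum, so for large $d$,
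\begin{equation}
\|P\Pi_\DD\|^2\le2\zeta\,\theta^{-2}(2K/\eta^2)^{1/k}\le6\zeta/\theta^2.
\end{equation}
Across a bond, $\sqrt w$ changes by at most a factor $\theta^{-1/2}$. Also, $\|\sqrt w\,\phi'\|_2^2\le\Psi_l$ and $\|\sqrt w\,1_\DD\|_2^2\le2\Psi_l$. The Cauchy--Schwarz inequality gives
\[
\sum_jw_j\phi'(v_j)(Q1_\DD)_j\le\sqrt{2/\theta}\;e^{C_1/\sqrt\theta}\,\|P\Pi_\DD\|\,\Psi_l\le C\sqrt\zeta\,\Psi_l .
\]
Fix $\zeta$ small. Summing Eq.~\eqref{eq:Gphi} with the weights $w_j$, we find
\begin{equation}
\GG\Phi_l\le-\kappa_1\Psi_l+Ce^{-\theta d}\quad\mbox{for sparse outcomes}.\label{eq:GPhi}
\end{equation}
For every outcome, $\GG\Phi_l\le CN$ and $\Psi_l\le N$.

\subsection{Lifetime}

It remains to show that outcomes stay sparse. Let $Z_l=e^{a(\Phi_l-K/2)}$, $Z=\sum_lZ_l$, and $U=Z/(1+Z)$. By Eqs.~\eqref{eq:q} and \eqref{eq:dv}, the change of $\Phi_l$ under a move obeys
\begin{equation}
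|\delta_\mv\Phi_l|\le C\sum_jw_j\phi'(v_j)\,q_{j\mv}\le C,\qquad\sum_\mv|\omega_\mv||\delta_\mv\Phi_l|\le C\Psi_l.\label{eq:inc}
\end{equation}
For small $a$, it follows that $|\delta_\mv Z|\le CaZ$, and hence $\delta_\mv U=(1+Z)^{-2}\sum_lZ_l\,[a\,\delta_\mv\Phi_l+O(a^2|\delta_\mv\Phi_l|)]$. Therefore
\begin{equation}
\GG U\le\frac a{(1+Z)^2}\sum_lZ_l\,(\GG\Phi_l+Ca\Psi_l).
\end{equation}
Fix $a$ so that $Ca\le\kappa_1/2$. For a sparse outcome, Eq.~\eqref{eq:GPhi} and $\Phi_l\le C\Psi_l$ show that a term of the sum is positive only if $\Phi_l\le C$. Each term is then at most $Ce^{-aK/2}$. For any other outcome, $Z\ge e^{aK/2}$ and $\GG U\le CN/Z$. In both cases,
\begin{equation}
\GG U\le CNe^{-aK/2}.\label{eq:GU}
\end{equation}

At $t=0$ we have $\mathbb E\Phi_l\le Ce^{-\theta d}$, and we use the tail bound for weakly self-bounding functions \cite{blm}. It states that if $\Phi\ge0$ is a function of independent variables with $\sum_j(\Phi-\min_{\xi_j}\Phi)^2\le A\Phi$, then $\mathbb P(\Phi\ge\mathbb E\Phi+x)\le\exp[-x^2/(2A\,\mathbb E\Phi+Ax)]$. Equations \eqref{eq:inc} and \eqref{eq:phi} give the hypothesis with $A=Cd$. So $\mathbb EU\le Ne^{-aK/4}+\sum_l\mathbb P(\Phi_l>K/4)\le2Ne^{-K/Cd}$ initially. Since $U\ge\frac12$ on outcomes that are not sparse, integrating Eq.~\eqref{eq:GU} gives
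\begin{equation}
\mathbb P(\mbox{not sparse at time }t)\le CN(1+t)\,e^{-K/Cd}.\label{eq:fail}
\end{equation}

Let $t_*=e^{\sqrt K}$, and suppose $t\le t_*$ and $L\le t_*^2$. Then $N\le e^{2d\sqrt K}$. Since $K$ grows exponentially with $d$, the probability in Eq.~\eqref{eq:fail} is below $e^{-\theta d}/N$ for large $d$. Equation \eqref{eq:GPhi} now gives $d\,\mathbb E\Phi_l/dt\le-\mathbb E\Phi_l/C+Ce^{-\theta d}$. Up to time $t_*$, a given site is therefore a defect with probability at most $Ce^{-\theta d}$.

Along the lattice flow, $|\dot h_j|$ is bounded independently of $\eta$ and $T$. So at a site that is not a defect, the measured field obeys $|h_j(0)|\le C_0\eta^{2/3}$, with $C_0$ independent of $\eta$. The exact equation $d\langle\bm s_j\rangle/dt=\mathbb E\,b_j(\xi)$ is the Bloch equation in the field of the fixed point, plus a source bounded by $C_0\,\mathbb E|h_j(0)|$. After enlarging $C_0$, we conclude that
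\begin{equation}
|\langle\bm s_j(t)\rangle-\bar u_j|\le C_0\eta^{2/3}+Ce^{-\theta d}\qquad(t\le t_*).
\end{equation}

Finally, compare a larger or infinite lattice with a periodic one whose side is the largest even integer below $t_*^2$. The total interaction per site is $2|c|$ in every dimension. The Lieb--Robinson bound for Lindbladians \cite{lr} therefore limits the difference in $\langle\bm s_j(t)\rangle$ to $C\sum_{r\ge t_*^2/3}(Ct)^r/r!$, which vanishes as $d\to\infty$ for $t\le t_*$. Choosing $C_0\eta^{2/3}\le\eta_0/2$ and $\kappa=\zeta/3$ proves Theorem 2.

\end{widetext}
\end{document}
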